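\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\K{\mathbb{K}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\Lf{\mathbb{L}}
\newcommand{\cp}{{\perp}}

\begin{document}

\title{Differential Equations for Functors of Type $f_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Minasian's formula for the differentials of functors of
type $f_n$. Linearizing the defining functional equations in one variable produces
two first order differential equations, and the formula is the Leibniz rule applied
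to them. For the free $n$-Poisson algebra functor, the same equations give the
expression of the differentials as a tensor product of cohomologies of wedges of
spheres.

\vspace{10pt}

\noindent
MSC: 55U15 (18D50, 55P65)
\end{abstract}

\section*{Introduction}

Goodwillie's calculus~\cite{Good} approximates a functor by a tower of polynomial
functors. In the algebraic version due to B.~Johnson and R.~McCarthy~\cite{JM}, the
$k$-th layer of the tower of $F$ is the complex of homotopy orbits of the $k$-th
differential $\nabla^kF(X,\dots,X;0)$. Johnson and McCarthy found these
differentials for exponential functors. V.~Minasian~\cite{Min} went on to define
functors of type $\frac{x}{1-x}$ and of type $f_n$, which obey the addition laws of
the functions $\frac{x}{1-x}$ and $f_n(x)=(1-2^{1-n}x)^{-2^{n-1}}-1$. His main
computation, Proposition~9.4 of~\cite{Min}, is a recursion for the differentials of
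a functor of type $f_n$. From it he derives, in Lemma~10.2, a product formula for
the differentials of the free $n$-Poisson algebra functor. We reprove both
statements.

The proof in~\cite{Min} expands the functional equations on a coproduct of $k$
objects, decides which summands survive multilinearization, and counts them. The
product formula then takes a further induction. For a function of a real variable
there is a quicker way: differentiate the addition law once, and read the Taylor
coefficients off the resulting differential equation. This works equally well for
functors. If $F$ is of type $f_n$ and $U$ is the functor of type $\frac{x}{1-x}$
that appears in its equation, then
\[
U'\simeq t\ell\,(1+U)^2,\qquad F'\simeq \ell\,(1+F)(1+cU),
\]
where $t$ is the $(n-1)$-fold suspension, $\ell=D_1F(X)$ and $c=D_1F(\K)$.
Minasian's recursion is the Leibniz formula for the derivatives of the second right
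hand side. No higher cross effect has to be computed, and no result of~\cite{Min} is
used.

Two comments on the hypotheses are in order. First, our definition of type $f_n$ is
wider than the one in~\cite{Min}. Second, the factor $D_1F(\K)$ enters the formula
because linearity of $D_1F$ is taken in~\cite[Sections 7 and 9]{Min} to mean that
$D_1F(V)\simeq V\otimes D_1F(\K)$. We follow this convention and make it explicit.
Without it the formula is false, as we show at the end.

The tools are not new. The vanishing lemma and the chain rule below are special
cases of Lemmas~3.3 and~5.7 of~\cite{JM}; see also~\cite[Proposition 5.7]{BJORT}.
We include their proofs, which take a few lines. The product rule is likewise
standard, and a much more structured version for Goodwillie derivatives is proved by
M.~Blans and T.~Blom~\cite{BB}. The idea of solving differential equations by sums
and products alone comes from the theory of species~\cite{Joyal,LV}, where linear
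orders and permutations satisfy $L'=L^2$ and $S'=SL$. For the Poisson operad itself,
the product formula also follows from the classical count based on
$\dim Lie(k)=(k-1)!$; see~\cite[Section 1.3]{GJ}. That count needs an explicit
description of the functor, which a functional equation does not supply. Our
contribution is the reduction of Minasian's equations to the system above.

Section~1 establishes the rules of differentiation. Section~2 applies them to
functors of type $\frac{x}{1-x}$, and Section~3 to functors of type $f_n$, for which
it proves the recursion. Section~4 treats Poisson algebras. Section~5, which the
proofs do not depend on, contains the example concerning linearity. Statements
of~\cite{Min} are numbered as in its arXiv version.

\section{Goodwillie Calculus}

As in the relevant sections of~\cite{Min}, $\K$ is a field of characteristic $0$.
Functors go from the category $Ch(\K)$ of chain complexes to itself, $\vee$ is the
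direct sum, and $\simeq$ denotes a chain of natural quasi-isomorphisms. A functor
$G$ is reduced if $G(0)=0$. We write $\T$, $\P$ and $\Lf$ for the tensor, symmetric
and free Lie algebra functors, and $\T_1$, $\P_1$ for the reduced parts of the first
two.

We recall the linearization of~\cite{JM}. Every functor splits as
$G=G(0)\oplus\bar G$ with $\bar G$ reduced. The cross effect $cr_2G(Z_1,Z_2)$ is the
kernel of the split surjection $\bar G(Z_1\vee Z_2)\to\bar GZ_1\oplus\bar GZ_2$. Put
$\cp G(Z)=cr_2G(Z,Z)$, and let $\epsilon:\cp G\to\bar G$ be induced by the fold map.
Then $D_1G$ is the direct sum total complex of
\begin{equation}\label{eq:res}
\cdots\longrightarrow\cp^2\bar G\longrightarrow\cp\bar G\longrightarrow\bar G,
\end{equation}
where the map $d$ out of $\cp^{j+1}\bar G$ is
$\sum_{i=0}^j(-1)^i\cp^i\epsilon\cp^{j-i}$. Each $\cp^j\bar G(Z)$ is a natural
summand of the value of $G$ on a sum of copies of $Z$. Hence $D_1$ is exact,
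preserves quasi-isomorphisms, and commutes with direct sums and with tensoring by a
fixed complex. It kills constant functors and leaves additive functors unchanged.

\begin{lemma}\label{lem:rules}
The following hold, naturally in any parameters on which the functors depend.
\begin{itemize}
\item[(a)] If $G(Z)=H(Z,Z)$ with $H$ reduced in each variable, then $D_1G\simeq0$.
\item[(b)] $D_1(G\otimes H)\simeq D_1G\otimes H(0)\,\oplus\,G(0)\otimes D_1H$ for
all functors $G$ and $H$.
\item[(c)] If $F$ and $G$ are reduced and $D_1F(V)\simeq c\otimes V$ for a fixed
complex $c$, then $D_1(F\circ G)\simeq c\otimes D_1G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The two inclusions $i_1,i_2:Z\to Z\vee Z$ give a map
$H(i_1,i_2):G(Z)\to G(Z\vee Z)$. Both projections to $G(Z)$ kill it, and the fold
map is left inverse to it. So it is a section $\sigma:G\to\cp G$ of $\epsilon$. By
naturality of $\epsilon$, the maps $h=(-1)^j\cp^j\sigma$ satisfy $dh+hd=1$, and they
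contract~(\ref{eq:res}).

(b) Expand $(G(0)\oplus\bar G)\otimes(H(0)\oplus\bar H)$. One summand is constant,
and $D_1$ kills $\bar G\otimes\bar H$ by (a).

(c) The ordinary composite $(D_1F)\circ G$ is the total complex with columns
$(\cp^jF)\circ G$, $j\ge0$. For $j\geq1$ the column is the diagonal of
$cr_2(\cp^{j-1}F)(G-,G-)$, so $D_1$ kills it by (a). Filtering by columns, we find
that $D_1$ takes the inclusion of the zeroth column to a quasi-isomorphism. Thus
$D_1(F\circ G)\simeq D_1((D_1F)\circ G)\simeq D_1(c\otimes G)\cong c\otimes D_1G$.
\end{proof}

\begin{definition}
The $k$-th differential of $G$ is
\[
\nabla^kG(X_1,\dots,X_k;Y)=D_1^{(k)}[G(Y\vee-\vee\cdots\vee-)](X_1,\dots,X_k),
\]
where $D_1^{(k)}$ applies $D_1$ to each of the $k$ open variables.
\end{definition}

In~\cite{Min}, following~\cite[Proposition 5.9]{JM}, $D_1^{(k)}$ is applied only to
the summand $cr_{k+1}G(X_1,\dots,X_k,Y)\oplus cr_kG(X_1,\dots,X_k)$ of
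$G(Y\vee X_1\vee\cdots\vee X_k)$. The result is the same, since each of the other
cross effects is constant in some $X_i$.

From here on we fix a direction $X$ and put
\[
G'(Y)=D_1[G(Y\vee-)](X).
\]
The functor $G$ may itself have $X$ as a parameter, which is held fixed while $D_1$
is applied. All equivalences below are natural in $X$. Iterating gives
$G^{(k)}(Y)=\nabla^kG(X,\dots,X;Y)$. We write $+$ for direct sum, juxtaposition for
tensor product, and an integer $m\geq0$ for the constant functor $\K^m$. These
operations respect $\simeq$, and up to $\simeq$ they obey the laws of a commutative
semiring. Differentiation respects $\simeq$ and sums, and it kills functors
independent of $Y$. By Lemma~\ref{lem:rules}(b), applied to $G(Y\vee-)$ and
$H(Y\vee-)$, we have $(GH)'\simeq G'H+GH'$. The usual inductions involve no
subtraction, and so they give
\begin{equation}\label{eq:leibniz}
(G^m)'\simeq m\,G^{m-1}G',\qquad
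(GH)^{(m)}\simeq\sum_{s=0}^m\binom ms G^{(s)}H^{(m-s)}.
\end{equation}

\section{Functors of Type $\frac{x}{1-x}$}

The function $w=\frac1{1-ax}$ solves $w'=aw^2$. We show that the same is true of its
functorial counterpart.

\begin{definition}
A reduced functor $U$ is of type $\frac{x}{1-x}$ if there is a natural isomorphism
\begin{equation}\label{eq:U}
U(Y\vee Z)\cong U(Y)+U(Z)+2\,U(Y)U(Z)+U(Y\vee Z)U(Y)U(Z).
\end{equation}
\end{definition}

This is Definition~5.1 of~\cite{Min} without its symmetry condition.

\begin{lemma}\label{lem:U}
Let $U$ be of type $\frac{x}{1-x}$, and put $W=1+U$ and $u=D_1U(X)$. Then
$W'\simeq uW^2$, and $W^{(s)}\simeq s!\,u^sW^{s+1}$ for all $s\geq0$.
\end{lemma}

\begin{proof}
Apply $D_1$ to~(\ref{eq:U}) in the variable $Z$ and evaluate at $X$. In the last
summand the factor $U(Z)$ vanishes at $Z=0$, so by Lemma~\ref{lem:rules}(b) that
summand contributes $U(Y)U(Y)u$. Hence $W'\simeq u+2Uu+U^2u\cong uW^2$. The second
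claim follows by induction from $(W^{s+1})'\simeq(s+1)\,uW^{s+2}$.
\end{proof}

\section{Differentials of Functors of Type $f_n$}

For a real number $t\neq0$, the function $e=(1-tx)^{-1/t}$ solves $e'=ew$ with
$w=\frac1{1-tx}$, and $t=2^{1-n}$ gives $e=1+f_n$. For functors we fix $n\geq1$ and
let $t$ be the complex $\Sigma^{n-1}\K$.

\begin{definition}\label{def:fn}
A reduced functor $F$ is of type $f_n$ if there are a functor $U$ of type
$\frac{x}{1-x}$ with $D_1U\simeq\Sigma^{n-1}D_1F$ and a natural isomorphism
\begin{equation}\label{eq:F}
F(Y\vee Z)\cong F(Y)+F(Z)+F(Y)F(Z)+B+B\,[F(Y)+F(Z)+F(Y)F(Z)],
\end{equation}
where $B=F(\Sigma^{1-n}U(Y)\otimes U(Z))$.
\end{definition}

Definition~8.1 of~\cite{Min} asks in addition that~(\ref{eq:F}) be symmetric, and it
prescribes $U=\P_1\Sigma^{n-1}F$. This $U$ does satisfy
$D_1U\simeq\Sigma^{n-1}D_1F$: the symmetric powers of order at least $2$ are retracts
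of tensor powers, so Lemma~\ref{lem:rules}(a) removes them. Every functor of type
$f_n$ in the sense of~\cite{Min} is therefore of type $f_n$ in our sense.

Throughout this section $F$ is of type $f_n$, and $D_1F$ is linear in the sense used
in~\cite{Min}:
\begin{equation}\label{eq:lin}
D_1F(V)\simeq V\otimes D_1F(\K)\quad\text{naturally in }V.
\end{equation}
We put $E=1+F$, $W=1+U$, $\ell=D_1F(X)$ and $c=D_1F(\K)$. Thus $D_1U(X)\simeq t\ell$.

\begin{lemma}\label{lem:F}
$E'\simeq\ell\,(1+cU)\,E$.
\end{lemma}

\begin{proof}
After adding $1$ to both sides, (\ref{eq:F}) reads
\[
E(Y\vee Z)\cong E(Y)\,E(Z)\,(1+B).
\]
Apply $D_1$ in $Z$ and evaluate at $X$. The last two factors equal $1$ at $Z=0$, so
Lemma~\ref{lem:rules}(b) gives $E'(Y)\simeq E(Y)(\ell+D_1B(X))$. By
Lemma~\ref{lem:rules}(c),
$D_1B(X)\simeq c\,\Sigma^{1-n}U(Y)\,D_1U(X)\simeq c\,U(Y)\,\ell$.
\end{proof}

We can now prove Proposition~9.4 of~\cite{Min}.

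\begin{theorem}\label{thm:main}
Let $F$ be of type $f_n$, with $D_1F$ linear as in~(\ref{eq:lin}). Put $A_0=\K$, and
$A_k=\nabla^kF(X,\dots,X;0)$ for $k\geq1$, so that $A_1=D_1F(X)$. Then for $k\geq2$,
\begin{align*}
A_k\simeq{}& A_{k-1}\otimes D_1F(X)\ \oplus\\
&\bigoplus_{s=1}^{k-1}\Sigma^{s(n-1)}
\Big[\bigoplus_{P(k-1,s)}D_1F(X)^{\otimes s}\otimes A_{k-s-1}\Big]
\otimes D_1F(X)\otimes D_1F(\K),
\end{align*}
where $P(k-1,s)$ is the set of sequences of $s$ distinct elements of
$\{1,\dots,k-1\}$. In particular,
\[
A_2\simeq D_1F(X)^{\otimes2}\oplus\Sigma^{n-1}D_1F(X)^{\otimes2}\otimes D_1F(\K).
\]
\end{theorem}

\begin{proof}
We have $A_k=E^{(k)}(0)$ for all $k\geq0$. The functor $1+cU$ has value $1$ at $0$.
For $s\geq1$ its $s$-th derivative at $0$ is $s!\,(t\ell)^sc$, by Lemma~\ref{lem:U}.
Differentiate the equation of Lemma~\ref{lem:F} $k-1$ times
using~(\ref{eq:leibniz}), and set $Y=0$:
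\[
A_k\simeq\ell A_{k-1}+\sum_{s=1}^{k-1}\binom{k-1}{s}s!\;t^s\ell^{s+1}c\,A_{k-s-1}.
\]
Since $P(k-1,s)$ has $\binom{k-1}{s}s!$ elements, this is the stated formula.
\end{proof}

When $c\simeq\K$, the two differential equations become
\begin{equation}\label{eq:system}
E'\simeq\ell EW,\qquad W'\simeq t\ell W^2,
\end{equation}
and they can be solved at every base point.

\begin{lemma}\label{lem:prod}
Any two functors $E$ and $W$ that satisfy~(\ref{eq:system}), for some $\ell$
independent of $Y$, satisfy
\[
E^{(k)}\simeq(1+t)(1+2t)\cdots(1+(k-1)t)\;\ell^kEW^k\qquad(k\geq1).
\]
\end{lemma}

\begin{proof}
Use induction and
$(EW^k)'\simeq\ell EW^{k+1}+k\,t\ell EW^{k+1}\cong(1+kt)\,\ell EW^{k+1}$.
\end{proof}

\begin{remark}
The other two types in~\cite{Min} are handled in the same way. For an exponential
functor, $E(Y\vee Z)\cong E(Y)E(Z)$ gives $E'\simeq\ell E$, so the $k$-th
differential at $0$ is $\ell^k$. A logarithmic functor has
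$F(Y\vee Z)\cong F(Y)+F(Z)+F(U(Y)\otimes U(Z))$, with $U$ of type $\frac{x}{1-x}$
and $D_1U\simeq D_1F$. Under~(\ref{eq:lin}) this gives $F'\simeq\ell(1+cU)$, so the
$k$-th differential at $0$ is $(k-1)!\,\ell^kc$ for $k\geq2$. All our formulas, like
Proposition~9.4 and Lemma~10.2 of~\cite{Min}, describe the differentials as
complexes and do not describe the action of the symmetric group.
\end{remark}

\section{Poisson Algebras and Configuration Spaces}

The free non-unital $n$-Poisson algebra, with bracket of degree $n-1$, is the
symmetric algebra on a shifted free Lie algebra (see~\cite[Section 1.3]{GJ}):
\[
T_n=\P_1\Lambda,\qquad\Lambda=\Sigma^{1-n}\Lf\,\Sigma^{n-1}.
\]
For this functor the system~(\ref{eq:system}) can be checked directly. The case
$X=\K$ of the next theorem is Lemma~10.2 of~\cite{Min}. Cohomology has coefficients
in $\K$, and $H^i$ is placed in degree $i$.

\begin{theorem}\label{thm:pois}
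For $k\geq2$,
\[
\nabla^kT_n(X,\dots,X;0)\simeq X^{\otimes k}\otimes
\bigotimes_{j=1}^{k-1}H^*\Big(\bigvee_jS^{n-1}\Big).
\]
\end{theorem}

\begin{proof}
Put $E=\P\Lambda=1+T_n$ and $W=\T\,\Sigma^{n-1}$. Since
$H^*(\bigvee_jS^{n-1})\cong1+jt$ and $E(0)=W(0)=1$, Lemma~\ref{lem:prod} reduces us
to proving~(\ref{eq:system}) with $\ell=X$.

Grade $E(Y\vee Z)$ and $W(Y\vee Z)$ by the number of letters from $Z$. The part of
weight $j$ has the form $M_j(Y)\otimes_{\Sigma_j}Z^{\otimes j}$, a retract of
$M_j(Y)\otimes Z^{\otimes j}$. By Lemma~\ref{lem:rules}(a), applying $D_1$ in $Z$
leaves exactly the part of weight one. For $W$ this is $W(Y)\,\Sigma^{n-1}Z\,W(Y)$,
so $W'\simeq tXW^2$.

For complexes $V$ and $N$, the part of $\Lf(V\oplus N)$ of weight one in $N$ is
identified with $\T(V)\otimes N$ by the natural chain map
\[
v_1\cdots v_s\otimes z\longmapsto[v_1,[v_2,\dots,[v_s,z]\cdots]].
\]
Indeed, the image contains $N$ and is stable under brackets with $V$. By the Jacobi
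identity it is stable under brackets with $\Lf(V)$, so the map is onto. A left
inverse is obtained by expanding brackets in $\T(V\oplus N)$ and keeping the words
that end in $N$. Taking $V=\Sigma^{n-1}Y$ and $N=\Sigma^{n-1}Z$, we see that
$\Lambda(Y\vee Z)$ is $\Lambda(Y)$ in weight zero and $W(Y)Z$ in weight one. Its
symmetric algebra is therefore $E(Y)W(Y)Z$ in weight one, and $E'\simeq XEW$.
\end{proof}

The description of the weight one part of a free Lie algebra is classical;
see~\cite{Reut}, and compare~\cite{Umir} for Poisson algebras. For $X=\K$, the right
hand side of Theorem~\ref{thm:pois} is additively the cohomology of the space of $k$
distinct points in $\mathbb R^n$, as computed by F.~Cohen~\cite{Cohen}.

\begin{remark}
The calculation in~\cite[Example 8.4]{Min} gives~(\ref{eq:F}) for $T_n$ with
$U=\T_1\Sigma^{n-1}$. This functor is identified there with $\P_1\Sigma^{n-1}T_n$,
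but their second differentials at $(\K,\K;0)$ have dimensions $2$ and $3$. This is
why Definition~\ref{def:fn} prescribes only the linearization of $U$.
\end{remark}

\section{The Linearity Condition}

We finish by showing that~(\ref{eq:lin}) cannot be omitted from
Theorem~\ref{thm:main}, even for functors that meet every requirement
of~\cite[Definition 8.1]{Min}.

\begin{example}
Take $n=5$. Let $C$ be the complex with zero differential that has countably
infinite dimension in each degree congruent to $0$ or $1$ modulo $4$, and vanishes
in the other degrees. Put
\[
F(V)=\T_1(C\otimes H_0V),\qquad U=\P_1\Sigma^4F.
\]
Then $D_1F(\K)\simeq C$, and $\nabla^2F(\K,\K;0)\simeq2\,C^{\otimes2}$ has no
homology in degree $3$. The formula for $A_2$ has the summand
$\Sigma^4C^{\otimes3}$, which does have homology in degree $3$. So the formula
fails, and it remains to check the definition.

Consider the functors $\Sigma^dS_\lambda(H_0Y)\otimes S_\mu(H_0Z)$, where
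$S_\lambda$ and $S_\mu$ are Schur functors, $m=|\lambda|+|\mu|\geq1$, and $d$ is
congruent modulo $4$ to one of $0,\dots,m$. Call a countable sum of these
\emph{small}, and call it \emph{full} if each of them occurs infinitely often. We
use the same terms in one variable. Any two full functors are isomorphic. Small
functors are closed under countable sums, tensor products, retracts,
$\Sigma^{\pm4}$, and application of $F$. Now $F$ and $U$ are full, so $U\cong F$.
Both sides of~(\ref{eq:U}) and of~(\ref{eq:F}) are small and contain a copy of
$F(Y)+F(Z)+F(Y)F(Z)$. They are therefore full, and the two isomorphisms exist.

The symmetry conditions of~\cite{Min} hold if these isomorphisms commute with the
exchange of $Y$ and $Z$, taken with a minus sign on the summand $B$. For
$\lambda\neq\mu$, choose the isomorphism on the multiplicity space of
$(\lambda,\mu)$ and transport it to $(\mu,\lambda)$. For $\lambda=\mu$, it suffices
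that both eigenvalues of the exchange have infinite multiplicity on both sides, in
each allowed degree. This holds because the exchange swaps two disjoint infinite
dimensional subspaces. On the left sides they come from the words beginning in $Y$
and those beginning in $Z$. On the right side of~(\ref{eq:U}) they come from the two
copies of $U(Y)U(Z)$. On the right side of~(\ref{eq:F}) they come from the parts of
$F(Y)F(Z)$ in bidegrees $(a,b)$ and $(b,a)$, where periodicity lets us take
$a\neq b$.
\end{example}

\end{document}
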